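\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{centernot}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\tran}[1]{\xrightarrow{#1}}
\newcommand{\rev}[1]{\underline{#1}}
\newcommand{\ind}{\mathrel{\iota}}
\newcommand{\notind}{\mathrel{\centernot\iota}}
\newcommand{\coind}{\mathrel{\mathsf{ci}}}
\newcommand{\cte}{\sharp}
\newcommand{\U}{\mathsf{U}}
\newcommand{\ci}{\mathsf{ci}}
\newcommand{\finex}{\hfill$\diamond$}

\begin{document}

\title[A Short Proof of Causal Safety and Liveness]
{A Short Proof of Causal Safety and Causal Liveness for Reversible Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

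\begin{abstract}
A reversible concurrent system should be able to undo an action only when its
consequences have been undone (causal safety), and always in that case (causal
liveness). Lanese, Phillips and Ulidowski derived three versions of both
properties from axioms on labelled transition systems with independence. We
give a shorter, self-contained proof of their results under the same axioms.
One induction attaches to each process the number of times each event has
occurred in its past. Among the processes where a given event can be undone,
only the counts of events independent of it can vary. This gives safety, and
it yields a single witness for all three versions of liveness. The proof makes
no use of causal equivalence, the parabolic lemma, causal consistency or
polychotomy.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
In a reversible system a computation may retract steps as well as take them.
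A sequential system retracts them in the opposite order to the one in which
they were taken. For concurrent systems Danos and Krivine~\cite{DK04} proposed
the more liberal discipline of \emph{causal-consistent reversibility}, in
which only causal dependencies constrain the order. Lanese, Phillips and
Ulidowski~\cite{LPU20,LPU24} separated this discipline into two requirements:
\begin{description}
\item[Causal Safety (CS)] if an action can be undone, then nothing that
depends on it is still in effect;
\item[Causal Liveness (CL)] if nothing that depends on an action is still in
effect, then it can be undone.
\end{description}
Dependence can be expressed through independence of transitions ($\iota$),
coinitial independence of events ($\ci$), or a causal ordering ($<$), so there
are three versions of each requirement. The main result of~\cite{LPU24}
derives all six from axioms. It concerns \emph{pre-reversible} systems, those
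satisfying four basic axioms, and it involves two further axioms, IRE and
BFCIRE, which say that independence respects events. For every pre-reversible
system it states that:
\begin{itemize}
\item CS$_\ci$ and CS$_<$ hold;
\item CL$_\ci$, CL$_<$ and BFCIRE are equivalent;
\item IRE implies both CS$_\iota$ and CL$_\iota$.
\end{itemize}

Our aim is a simpler proof of this result. Table~\ref{t:list} shows where each
part is proved. We assume no result from~\cite{LPU24} or elsewhere.

\begin{table}[t]
\centering\small
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Statement} & \textbf{In~\cite{LPU24}} & \textbf{Proved in} &
\textbf{Using}\\
\hline
CS$_\ci$ & Thm.~5.20 & Thm.~\ref{thm:CSci} & Lem.~\ref{lem:inv}\\
BFCIRE $\Rightarrow$ CL$_\ci$ & Thm.~5.29 & Thm.~\ref{thm:CLci} &
Lem.~\ref{lem:block}\\
IRE $\Rightarrow$ CS$_\iota$, CL$_\iota$ & Thms.~5.5, 5.6 &
Thm.~\ref{thm:iota} & Lem.~\ref{lem:inv}, \ref{lem:block}\\
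CS$_<$ & Prop.~5.39 & Thm.~\ref{thm:ord} & Lem.~\ref{lem:inv}, \ref{lem:ord}\\
BFCIRE $\Leftrightarrow$ CL$_<$ $\Leftrightarrow$ CL$_\ci$ &
Thm.~5.29, Prop.~5.39 & Thm.~\ref{thm:ord} &
Lem.~\ref{lem:block}, \ref{lem:ord}\\
\hline
\end{tabular}
\medskip
\caption{Safety and liveness for pre-reversible systems.}\label{t:list}
\end{table}

The original proof works with paths up to causal equivalence. It first
establishes the Parabolic Lemma and causal consistency, then a series of
structural facts, such as the absence of repeated events, and, for the ordered
versions, a five-way classification of pairs of events called polychotomy. We
work with integers attached to processes, and take three steps.
\begin{enumerate}
\item Call a forward path from an irreversible process to $P$ a history
of~$P$. All histories of $P$ contain each event equally often, so events can
be counted at processes. The net count along any path is the difference of the
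counts at its ends.
\item Let $\U(e)$ be the set of processes where the event $e$ can be undone.
If $f$ is not independent of $e$, then the count of $f$ is constant on
$\U(e)$. This is safety.
\item If $e$ has occurred at $R$ but cannot be undone there, then a history of
$R$ enters $\U(e)$ and later leaves it. The event by which it leaves is a
consequence of $e$, in each of the three senses, and by step~(2) it is still
in effect. This is liveness.
\end{enumerate}

Section~\ref{sec:LTSI} recalls the model and the basic axioms.
Section~\ref{sec:events} defines events and takes the first two steps.
Section~\ref{sec:CSCL} takes the third and proves the theorems. In
Section~\ref{sec:related} we compare the argument with the original one and
say which ideas are borrowed, and Section~\ref{sec:conclusion} concludes.

\section{Labelled Transition Systems with Independence}\label{sec:LTSI}
The model, the axioms and the properties to be proved are all taken
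from~\cite{LPU24}.

\begin{definition}[LTSI]
A \emph{labelled transition system with independence} (LTSI) has a set of
processes, a set of labels, and a set of \emph{forward transitions}, which are
triples $t:P\tran{a}Q$. Each of them has a reverse, the \emph{backward
transition} $\rev t:Q\tran{\rev a}P$, where $\rev a$ is a fresh copy of the
label~$a$. Reversing twice is the identity. There is also an irreflexive
symmetric relation $\ind$, called \emph{independence}, on the set of all
forward and backward transitions.
\end{definition}

We use $\alpha,\beta$ for labels of either direction, and omit labels that
play no role. Transitions $t,u$ are \emph{coinitial} if they have the same
source, and \emph{consecutive} if $u$ starts where $t$ ends. A \emph{path} is
a finite, possibly empty, sequence of consecutive transitions of either
direction. A process is \emph{irreversible} if no backward transition starts
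there, and a path is \emph{rooted} if it starts at an irreversible process.

A \emph{square} is a quadruple $(t,u,u',t')$ of transitions
\[
t:P\tran{\alpha}Q,\qquad u:P\tran{\beta}R,\qquad
u':Q\tran{\beta}S,\qquad t':R\tran{\alpha}S
\]
such that $t\ind u$. We do not require the four processes to be distinct.

\begin{definition}[Pre-reversible LTSI]
An LTSI is \emph{pre-reversible} if it satisfies the following axioms.
\begin{description}
\item[Square property (SP)] any independent coinitial $t,u$ extend to a square
$(t,u,u',t')$.
\item[Backward transitions are independent (BTI)] any two distinct coinitial
backward transitions are independent.
\item[Well-founded (WF)] every sequence of consecutive backward transitions is
finite.
\item[Propagation of coinitial independence (PCI)] $u'\ind\rev t$ in every
square $(t,u,u',t')$.
\end{description}
\end{definition}

For the rest of the paper we fix a pre-reversible LTSI.

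\section{Events}\label{sec:events}
Events are obtained by identifying the opposite sides of squares. We
use~\cite[Definition~4.8]{LPU24}, and check in Remark~\ref{rem:general} that
it agrees with the other definition given in that paper.

\begin{definition}[Events]\label{def:event}
Let $\sim$ be the least equivalence relation on transitions such that
$t\sim t'$ for every square $(t,u,u',t')$. Its classes $[t]$ are the
\emph{events}. Events $e,f$ are \emph{coinitially independent}, written
$e\coind f$, if $t\ind u$ for some coinitial $t\in e$ and $u\in f$. Otherwise
we call them \emph{dependent}.
\end{definition}

The relation $\coind$ is symmetric. All transitions of an event have the same
label, so each event is either forward or backward. Our first lemma records
the symmetries of a square, and we shall often use it without mention.

\begin{lemma}\label{lem:sym}
If $(t,u,u',t')$ is a square, then so are $(u,t,t',u')$ and
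$(\rev t,u',u,\rev{t'})$, and thus $u\sim u'$ and $\rev t\sim\rev{t'}$. Each
event $e=[t]$ has a well-defined reverse $\rev e=[\rev t]$, and $e\coind f$
iff $\rev e\coind f$.
\end{lemma}
\begin{proof}
The two quadruples are squares by symmetry of $\ind$ and by PCI. So reversal
preserves the pairs that generate $\sim$, and hence $\sim$ itself. If $t,u$
witness $e\coind f$, extend them to a square by SP. Then $\rev t,u'$ witness
$\rev e\coind f$. For the converse, replace $e$ by $\rev e$.
\end{proof}

\subsection{Counting events at a process}
\begin{definition}
For a path $r$ and an event $e$, the \emph{count} $\cte(r,e)$ is the sum over
the steps of $r$ of $+1$ for a step in $e$, $-1$ for a step in $\rev e$, and
$0$ for any other step. A \emph{history} of a process $P$ is a rooted path
that ends at $P$ and consists of forward transitions.
\end{definition}

By WF every process has a history. It may have many, but counting does not
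distinguish them.

\begin{lemma}[History Lemma]\label{lem:hist}
For each event $e$, the count $\cte(s,e)$ is the same for all histories $s$ of
a process $P$. Writing $\cte(P,e)$ for this number, every path $r$ from $Q$ to
$R$ satisfies
\begin{equation}\label{eq:diff}
\cte(r,e)=\cte(R,e)-\cte(Q,e).\tag{$*$}
\end{equation}
\end{lemma}
\begin{proof}
By WF we may prove the first claim by induction, assuming it for the sources
of all forward transitions into $P$. If $P$ is irreversible, its only history
is empty. Otherwise take two histories $st$ and $s'u$, ending with $t:X\to P$
and $u:Y\to P$. If $t=u$, the induction hypothesis applies to $s$ and $s'$. If
not, BTI and SP give a square $(\rev t,\rev u,\rev{u'},\rev{t'})$, where
$u':Z\to X$ and $t':Z\to Y$ are forward, $t'\sim t$ and $u'\sim u$. Let $s_0$
be a history of $Z$. The induction hypothesis at $X$ and at $Y$ gives
\[
\cte(st,e)=\cte(s_0u't,e)=\cte(s_0t'u,e)=\cte(s'u,e).
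\]

Equation~\eqref{eq:diff} holds for a single forward transition, since this
extends a history of its source to one of its target. Reversing the transition
changes the sign of both sides. Summing along $r$ gives the general case.
\end{proof}

\subsection{Where an event can be undone}
For a forward event $e$, let $\U(e)$ be the set of targets of its transitions.
These are the processes at which $e$ can be undone.

\begin{lemma}[Invariance Lemma]\label{lem:inv}
Let $e$ be a forward event and $f$ any event. If $e$ and $f$ are dependent,
then $\cte(\cdot,f)$ is constant on $\U(e)$.
\end{lemma}
\begin{proof}
By the definition of $\sim$, it suffices to compare the targets $Q,S$ of
$t,t'\in e$ in a square $(t,u,u',t')$. Both $[u']=[u]$ and its reverse are
coinitially independent of $e$, so neither is~$f$. Since $u'$ leads from $Q$
to $S$, \eqref{eq:diff} gives $\cte(S,f)-\cte(Q,f)=\cte(u',f)=0$.
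\end{proof}

\begin{remark}\label{rem:general}
In~\cite[Definition~4.1]{LPU24}, a square contributes to $\sim$ only if it has
independence at all four corners and satisfies $Q\neq R$ or $P\neq S$,
according to the directions of its sides. Every square qualifies. Independence
at the corners follows by iterating Lemma~\ref{lem:sym}. If transitions $v,w$
have the same source and the same target, then $\cte(w,[v])=\cte(v,[v])=1$
by~\eqref{eq:diff}, so they have the same label and are equal. As $t\ind u$
and $\rev t\ind u'$, irreflexivity now gives both $Q\neq R$ and $P\neq S$.
\end{remark}

\section{Causal Safety and Causal Liveness}\label{sec:CSCL}
The six properties have a common form, so we define them together. They are
those of~\cite[Definitions~5.1, 5.19 and~5.37]{LPU24}.

\begin{definition}[Causal ordering]
For forward events $e,f$, write $e\leq f$ if every rooted path $s$ with
$\cte(s,f)>0$ has $\cte(s,e)>0$. Write $e<f$ if moreover $e\neq f$.
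\end{definition}

\begin{definition}[CS and CL]\label{def:CSCL}
Let $t_0:P\to Q$ be a forward transition, let $e=[t_0]$, and let $r$ be a path
from $Q$ to $R$ with $\cte(r,e)=0$. Consider the conditions:
\begin{itemize}
\item[$(\iota)$] $\rev{t_0}\ind v$ for every transition $v$ of $r$ with
$\cte(r,[v])>0$;
\item[$(\ci)$] $\rev e\coind f$ for every event $f$ with $\cte(r,f)>0$;
\item[$(<)$] $e\not<f$ for every forward event $f$ with $\cte(r,f)>0$.
\end{itemize}
For $x\in\{\iota,\ci,<\}$, the LTSI satisfies \textbf{CS$_x$} if $R\in\U(e)$
implies $(x)$ for all such $t_0$ and $r$. It satisfies \textbf{CL$_x$} if
$(x)$ implies $R\in\U(e)$ for all such $t_0$ and $r$.
\end{definition}

We use this notation whenever we prove one of the properties.

\subsection{CS and CL via independent events}
Safety needs no further axiom.

\begin{theorem}\label{thm:CSci}
Every pre-reversible LTSI satisfies CS$_\ci$.
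\end{theorem}
\begin{proof}
Let $R\in\U(e)$ and $\cte(r,f)>0$. By~\eqref{eq:diff} the count of $f$ differs
at $Q$ and $R$, which both lie in $\U(e)$. Hence $e\coind f$ by
Lemma~\ref{lem:inv}, and so $\rev e\coind f$.
\end{proof}

For liveness we must be able to pass from independent events to independent
transitions.

\begin{definition}
\textbf{Backward-forward coinitial independence respects events (BFCIRE)}:
for consecutive forward transitions $t,u$, if $[\rev t]\coind[u]$ then
$\rev t\ind u$.
\end{definition}

We prove each version of liveness by contraposition. The next lemma supplies
the same witness for all three.

\begin{lemma}[Blocking Lemma]\label{lem:block}
Assume BFCIRE, and suppose that $R\notin\U(e)$ in Definition~\ref{def:CSCL}.
Then there are consecutive forward transitions $t,u$ with $t\in e$ such that,
for $f=[u]$,
\[
\rev t\notind u,\qquad e\text{ and }f\text{ are dependent},\qquad\cte(r,f)>0.
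\]
\end{lemma}
\begin{proof}
Let $s$ be a history of $R$. By~\eqref{eq:diff} we have
$\cte(R,e)=\cte(Q,e)>0$, so $s$ visits $\U(e)$. Since it ends outside $\U(e)$,
it has a step $u:X\to Y$ with $X\in\U(e)$ and $Y\notin\U(e)$. Choose $t\in e$
with target $X$.

If $\rev t\ind u$, then SP gives a square $(\rev t,u,u',v)$, and $\rev v$ is a
transition of $e$ with target~$Y$, which is impossible. So $\rev t\notind u$,
and by BFCIRE the events $e$ and $f=[u]$ are dependent. By~\eqref{eq:diff} and
Lemma~\ref{lem:inv},
\[
\cte(r,f)=\cte(R,f)-\cte(Q,f)=\cte(R,f)-\cte(X,f).
\]
This is positive, because the part of $s$ from $X$ to $R$ begins with $u$ and
has only forward steps.
\end{proof}

\begin{theorem}\label{thm:CLci}
Every pre-reversible LTSI with BFCIRE satisfies CL$_\ci$.
\end{theorem}
\begin{proof}
If $R\notin\U(e)$, the event $f$ of Lemma~\ref{lem:block} violates $(\ci)$.
\end{proof}

The proofs of Theorems~\ref{thm:CSci} and~\ref{thm:CLci}, including their
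lemmas, never use irreflexivity of~$\ind$. With events as in
Definition~\ref{def:event}, they therefore apply even to systems in which
intermediate results of the original proof are false.

\begin{example}\label{ex:auto}
Take $t:P_0\tran{a}P_1$ and $u:P_1\tran{a}P_2$, thought of as the behaviour of
two indistinguishable parallel copies of $a$. Let $\ind$ be the symmetric
relation given by $t\ind t$, $\rev t\ind u$ and $\rev u\ind\rev u$. The
squares are
\[
(t,t,u,u),\quad(\rev t,u,t,\rev u),\quad(u,\rev t,\rev u,t),\quad
(\rev u,\rev u,\rev t,\rev t).
\]
The axioms SP, BTI, WF, PCI and BFCIRE hold, so our proofs give CS$_\ci$ and
CL$_\ci$. Yet $t\sim u$, so an event is repeated in the history $tu$, and
every square is degenerate.\finex
\end{example}

\subsection{CS and CL via independence of transitions}
Condition $(\iota)$ compares transitions that may be far apart, and the axiom
used for it is correspondingly stronger.

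\begin{definition}
\textbf{Independence respects events (IRE)}: $t\sim t'$ and $t'\ind u$
together imply $t\ind u$.
\end{definition}

\begin{theorem}\label{thm:iota}
Every pre-reversible LTSI with IRE satisfies CS$_\iota$ and CL$_\iota$.
\end{theorem}
\begin{proof}
By IRE and symmetry, whether two transitions are independent is determined by
their events. In particular $[t]\coind[u]$ implies $t\ind u$. Hence BFCIRE
holds, and $(\ci)$ implies $(\iota)$, so that CS$_\iota$ follows from
Theorem~\ref{thm:CSci}.

If $R\notin\U(e)$, take $t,u,f$ from Lemma~\ref{lem:block}. As $\cte(r,f)>0$,
the path $r$ contains some $v\in f$. From $\rev{t_0}\sim\rev t$,
$\rev t\notind u$ and $u\sim v$ we get $\rev{t_0}\notind v$, which violates
$(\iota)$.
\end{proof}

\subsection{CS and CL via the causal ordering}
By~\eqref{eq:diff}, a rooted path has the same counts as the process at which
it ends. So $e\leq f$ says that $\cte(X,f)>0$ implies $\cte(X,e)>0$ for every
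process~$X$. Two more applications of the Invariance Lemma relate this
ordering to independence.

\begin{lemma}\label{lem:ord}
Let $e,f$ be forward events.
\begin{enumerate}
\item\label{it:irr} $e\coind e$ does not hold.
\item\label{it:ind} If $e\coind f$, then $e\not\leq f$.
\item\label{it:dep} If $e,f$ are dependent and there are consecutive $t\in e$,
$u\in f$, then $e\leq f$.
\end{enumerate}
\end{lemma}
\begin{proof}
(\ref{it:irr}) Otherwise $e\coind\rev e$, so there are independent
$t:X\tran{a}Y$ and $u:X\tran{\rev a}Z$. Then $(t,u,\rev t,\rev u)$ is a square
and PCI gives $\rev t\ind\rev t$, contrary to irreflexivity.

(\ref{it:ind}) By~(\ref{it:irr}) and Lemma~\ref{lem:inv}, the count of $e$ is
constant on $\U(e)$. The constant is~$1$, as we see by cutting a history that
contains $e$ just after its first step in~$e$. Take coinitial $t:X\to Y$ in
$e$ and $u:X\to Z$ in $f$. Then $\cte(X,e)=\cte(Y,e)-1=0$. Since $f\neq e$
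by~(\ref{it:irr}), we have $\cte(Z,e)=0$, whereas $\cte(Z,f)>0$.

(\ref{it:dep}) The count of $e$ is positive at the target of $u$, and so
throughout $\U(f)$, by Lemma~\ref{lem:inv} with $e$ and $f$ exchanged. If
$\cte(X,f)>0$, then a history of $X$ visits $\U(f)$. The count of $e$ never
decreases along a history, so $\cte(X,e)>0$.
\end{proof}

\begin{theorem}\label{thm:ord}
Every pre-reversible LTSI satisfies CS$_<$. For a pre-reversible LTSI, the
properties BFCIRE, CL$_<$ and CL$_\ci$ are equivalent.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:ord}(\ref{it:ind}), condition $(\ci)$ implies $(<)$. So
CS$_<$ follows from Theorem~\ref{thm:CSci}, and CL$_<$ implies CL$_\ci$.

Next we show that BFCIRE implies CL$_<$. If $R\notin\U(e)$, the event $f$ of
Lemma~\ref{lem:block} satisfies $e\leq f$ by
Lemma~\ref{lem:ord}(\ref{it:dep}). Also $e\neq f$, since
$\cte(r,e)=0<\cte(r,f)$. Thus $f$ violates~$(<)$.

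Finally we show that CL$_\ci$ implies BFCIRE. Let $t:P\to Q$ and $u:Q\to R$ be
forward, with $e=[t]$ and $\rev e\coind[u]$. By
Lemma~\ref{lem:ord}(\ref{it:irr}) we have $u\notin e$. So CL$_\ci$ applies
with $t_0=t$ and $r=u$, and gives some $w\in e$ with target $R$. As $w\neq u$,
BTI and SP give a square $(\rev u,\rev w,v,v')$, and $v\ind u$ by PCI. Both
$v$ and $\rev t$ start at $Q$ and belong to $\rev e$. If they were distinct,
BTI would give $\rev e\coind\rev e$ and hence $e\coind e$, contrary to
Lemma~\ref{lem:ord}(\ref{it:irr}). So $v=\rev t$, and $\rev t\ind u$.
\end{proof}

\section{Related Work}\label{sec:related}
Causal-consistent reversibility, the Parabolic Lemma and causal consistency
originate in~\cite{DK04}. The theorems of Section~\ref{sec:CSCL} are due to
Lanese, Phillips and Ulidowski~\cite{LPU20,LPU24}, and theirs is the only
earlier proof we know of. Oguchi et al.~\cite{OYYM26} adapt their approach to
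obtain safety and liveness for channel-based programs. Aubert et
al.~\cite{ACPU26} build on it to prove uniqueness results for independence and
to characterise causality and conflict.

As written, the proofs of CS$_\iota$ and CL$_\iota$ in~\cite{LPU24} rest on
fourteen earlier results of that paper, and the ordered versions draw on seven
more.\footnote{In the numbering of the arXiv version, which we use throughout,
the fourteen are 3.4, 3.8, 3.9, 3.12, 4.4, 4.6, 4.7, 4.12, 4.15, 4.17,
4.19--4.21 and 5.4. Of these, 3.9, 3.12 and 4.7 reconcile the two definitions
of event. The seven are 3.6, 4.13, 4.16, 4.24, 4.26, 4.29 and 5.38.} Here the
former take four lemmas and Remark~\ref{rem:general}, and the latter one
further lemma. The saving has three sources. First, counts are defined at
processes directly, so paths never have to be rewritten. Second, the separate
liveness arguments of~\cite{LPU24} each put a path in parabolic form, join two
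occurrences of an event by a ladder of squares, and split on the sign of a
count along the ladder. We replace them all by one step of one history, and
this needs neither backward label determinism nor the absence of repeated
events (see Example~\ref{ex:auto}). Third, using the Invariance Lemma with the
two events exchanged removes the need for conflict and polychotomy.

Several ingredients come from~\cite{LPU24}. The last claim of
Lemma~\ref{lem:sym} is Lemma~4.15 there, and the Invariance Lemma is a
numerical form of the Ladder Lemma~4.19. Carrying an event along a forward
path by SP is the idea behind the liveness proofs there. The degenerate square
in Lemma~\ref{lem:ord}(\ref{it:irr}) is that of Lemma~4.4 there, and our
derivation of BFCIRE from CL$_\ci$ follows Theorem~5.29 there.

Events as classes of transitions, and the invariance of their counts along
equivalent forward paths, appear in the work of Sassone, Nielsen and
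Winskel~\cite{SNW96}. In~\cite{LPU24} the content of the History Lemma is
obtained from causal consistency and Lemma~4.12. The induction by which we
prove it is the classical one for the Jordan--H\"older theorem and for
Newman's lemma~\cite{New42,Hue80}. Compare also random descent in
rewriting~\cite{vOT16} and diamond-coloured lattices~\cite{Don18}.

\begin{remark}
Although we have not needed causal consistency, the same induction proves it
from SP, BTI and WF. Causal equivalence $\approx$ is the least equivalence on
paths, closed under composition, that identifies $tu'$ with $ut'$ in every
square and each $t\rev t$ with the empty path. Causal consistency says that
paths with the same source and the same target are equivalent. In the proof of
Lemma~\ref{lem:hist} we have $\rev t\,\rev{u'}\approx\rev u\,\rev{t'}$, and
hence $u't\approx t'u$ by cancellation. So the induction shows that all
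histories of $P$ are equivalent to a chosen one, $s_P$. Then $s_Qr\approx s_R$
when $r$ is a forward transition from $Q$ to $R$, hence when it is a backward
one, and hence for any path $r$ from $Q$ to $R$. Thus $r$ is equivalent to the
reverse of $s_Q$ followed by $s_R$, which depends only on $Q$ and~$R$.
\end{remark}

\section{Conclusion and Future Work}\label{sec:conclusion}
We have derived all three versions of causal safety and causal liveness, under
the axioms of~\cite{LPU24}, from one invariant: the count of an event that is
not independent of $e$ is the same wherever $e$ can be undone.

The Beluga development of~\cite{ACPU26} verifies the axioms for concrete
calculi but leaves out the general theory. Our argument has not been
machine-checked, but it needs no quotient of paths, which may make it a
convenient starting point. Example~\ref{ex:auto} also suggests studying the
axioms without irreflexivity, for systems with indistinguishable components.

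\end{document}
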